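\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\ONE}{\mathbf 1}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}

\begin{document}
\title[Superpolynomially rare transitions]{Exact asymptotics of superpolynomially rare transitions in noisy heteroclinic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact asymptotics of the probability that a planar diffusion with small noise follows a given heteroclinic chain. For chains escaping a cell, Bakhtin, Chen, and Pajor-Gyulai proved that this probability has a positive limit, is asymptotic to a power of the noise magnitude, or decays faster than any power. In the last case they obtained only an upper bound. We prove a single formula, uniform in the starting point, that covers the three cases and the crossovers between them. In the last case the decay is stretched exponential, with an explicit rate and a polynomial prefactor whose exponent changes form at explicit thresholds. The chain is arbitrary and no linearizability is assumed.
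\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem and the aim of the paper}
Suppose that the drift of the planar It\^o equation
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\e\sigma(X_t)\,dW_t
\end{equation}
has a heteroclinic chain: saddles $O_1,\dots,O_n$ and orbits $\gamma_0,\dots,\gamma_n$ such that $\gamma_{k-1}$ enters $O_k$ and $\gamma_k$ leaves it. We ask how likely it is that a solution started close to $\gamma_0$ travels along the whole chain.

The exit from one saddle was analyzed by Kifer \cite{K}. Chains were treated formally in \cite{SH,ASK} and rigorously by Bakhtin \cite{B11}, and resonant saddles were included in \cite{AB}. The last two papers give the limit of the probability as $\e\to0$, which is often zero.

Its rate of decay is the subject of the memoir of Bakhtin, Chen, and Pajor-Gyulai \cite{BCP}. They consider chains that run along the boundary of a cell and leave it at the last saddle. They assume that $b$ is $C^5$-linearizable near each saddle, and start the process at a distance of order $\e^\alpha$ from $\gamma_0$, where $0<\alpha\le1$. By their Theorem~5.1, the probability has a positive limit, or is asymptotic to $h\e^\theta$, or is at most $\exp(-(\log\e^{-1})^{1+\delta})$ for some $\delta>0$. In the third case the theorem gives neither the order of the logarithm nor a lower bound. Our aim is to make that case as precise as the other two.

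\subsection{The main result: stretched exponential rates and their prefactors}
Let $x$ be the signed initial distance from $\gamma_0$, and let $I(x)$ be the least Freidlin--Wentzell action needed to follow the chain. Theorem~\ref{main} states that the probability equals
\[
(1+o(1))\,w_\e(x)\,e^{-I(x)/\e^2}
\]
when $x$ and $\e$ tend to zero at arbitrary relative rates. Here $w_\e$ is an explicit iterated integral. For $x=\xi\e^\alpha$ it is asymptotic to $h\e^\theta$, and we compute $\theta$ and the leading term of $I$. In the third case of \cite{BCP}, the logarithm of the probability is of exact order $-\e^{-2(1-\alpha r_0)}$, where $r_0$ is the largest partial product of the stability indices.

The theorem allows any number of wrong turns. It also allows resonances, in particular area-preserving flows, for which \cite{BCP} expected but did not prove their conclusions. For small fixed $x$ it determines the probability up to bounded factors; we do not prove that a limiting constant exists in that case.

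\subsection{The method and related work}
On a finite time horizon, sharp asymptotics of exit probabilities in regions where the action is smooth are due to Fleming and James \cite{FJ}; see \cite{GSV} for prefactors expressed through Riccati equations. In our problem the horizon diverges, and the optimal path may run into a saddle. Such broken optimal paths, and the role of the eigenvalue ratio, appear in the formal analysis of Maier and Stein \cite{MS}. A linear saddle conditioned on crossing its stable manifold is studied in \cite{B15}.

We parametrize the extremals near a saddle by their passage time, as in the boundary value problems of Shilnikov \cite{Sh} and Lin \cite{L}. Along each extremal we construct barriers by the logarithmic transformation, with errors controlled uniformly in the passage time. Integrating over that time gives a one-dimensional Laplace integral for each saddle. Neither Malliavin calculus nor the results of \cite{BCP} are used.

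\subsection{The plan of the paper}
Section~\ref{s:main} contains the statements and a heuristic explanation. Sections~\ref{s:coord}--\ref{s:step} concern one saddle. The induction along the chain is carried out in Section~\ref{s:proof}.

\section{Following a heteroclinic chain}\label{s:main}

\subsection{Notation and setting}
The letter $C$ denotes large constants that may change from line to line, and $\Nc$ is a standard Gaussian variable. We write $f\asymp g$ if $1/C\le f/g\le C$, and $f\sim g$ if $f/g\to1$. When several parameters tend to zero, no relation between their rates is assumed. Such statements may therefore be checked along subsequences.

\begin{enumerate}
\item[\bf(A)] $b\in C^4$ and $\sigma\in C^2$ are bounded together with their derivatives, and $\sigma\sigma^*$ is uniformly positive definite.
\item[\bf(B)] $O_1,\dots,O_n$ are saddles with eigenvalues $\lambda_k>0>-\mu_k$ and stability indices $\rho_k=\mu_k/\lambda_k$. The nonconstant orbits $\gamma_0,\dots,\gamma_n$ satisfy $\gamma_{k-1}(+\infty)=O_k=\gamma_k(-\infty)$. The segment $\Sigma_k=x_k+[-1,1]v_k$ is transversal to $\gamma_k$ at $x_k=\gamma_k(0)$. For $k\ge1$, a bounded domain $D_k$ contains $O_k$, $\gamma_{k-1}([0,\infty))$, and $\gamma_k((-\infty,0))$, and near $x_k$ it coincides with one side of $\Sigma_k$. The other unstable branch of $O_k$ reaches the complement of $\overline D_k$ without meeting $\Sigma_k$.
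\end{enumerate}

Let $\Pp^x$ be the law of the solution of \eqref{sde} started at $x_0+xv_0$. Put
\[
\tau^0=0,\qquad \tau^k=\inf\{t\ge\tau^{k-1}:X_t\notin D_k\},\qquad A_n=\bigcap_{k=1}^n\{X_{\tau^k}\in\Sigma_k\}.
\]
We define $I(x)$ as the infimum of $\frac12\int_0^T|\sigma(\varphi)^{-1}(\dot\varphi-b(\varphi))|^2dt$. It is taken over all $T$ and all paths $\varphi$ from $x_0+xv_0$ such that every path sufficiently close to $\varphi$ in the uniform norm makes the $n$ required exits by time $T$.

For $k<n$, we orient $v_k$ toward the side of $\gamma_k$ on which $\gamma_{k+1}$ leaves $O_{k+1}$. We set $\iota_k=1$ if $\gamma_{k-1}$ arrives at $O_k$ on the side of $\gamma_k$ indicated by $v_k$. Otherwise we set $\iota_k=-1$ and speak of a \emph{wrong turn}. We orient $v_n$ so that $\iota_n=1$. The cell escape chains of \cite{BCP} are those for which $\iota_k=-1$ exactly when $k=n-1$.

For small $x>0$, the orbit of $x_{k-1}+xv_{k-1}$ leaves $D_k$ at $x_k+\iota_kyv_k$, where $y\sim c_kx^{\rho_k}$ for some $c_k>0$ (see Lemma~\ref{l:ext}). Let $\psi_k$ solve $\dot\psi=-Db(\gamma_k(t))^*\psi$ with $\psi_k(0)\cdot b(x_k)=0$ and $\psi_k(0)\cdot v_k=1$. The noise enters through
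\[
s_{k,\pm}^2=\int_{\pm t>0}|\sigma(\gamma_k(t))^*\psi_k(t)|^2dt,\qquad s_0=s_{0,+},\qquad s_k^2=s_{k,-}^2+s_{k,+}^2\quad(0<k<n).
\]

\subsection{The effective scales and the main result}
First we define exponents backward along the chain:
\begin{equation}\label{Rk}
r_n=\infty,\qquad R_k=\begin{cases}\rho_kr_k,&\iota_k=1,\\ \rho_k,&\iota_k=-1,\end{cases}\qquad r_{k-1}=R_k\vee1.
\end{equation}
For $R\in(0,\infty]$, put $\bar R=R\wedge1$ and
\begin{equation}\label{zl}
\begin{aligned}
z_\e(x)&=\max\{\e^{1/\bar R},\,x^{1/(2\bar R-1)}\},&\quad \ell_\e(x)&=\e\, z_\e(x)^{1-\bar R},&\quad x&>0,\\
z_\e(x)&=\min\{\e^{1/\bar R},\,\e^2/|x|\},&\ell_\e(x)&=z_\e(x),&x&\le0.
\end{aligned}
\end{equation}
The second entry of the maximum is omitted if $R\le1/2$. Now we define scales forward along the chain. Starting from $y_0=x$, and using $R=R_k$ at step $k$, we set
\[
z_k=z_\e(y_{k-1}),\qquad \ell_k=\ell_\e(y_{k-1}),\qquad y_k=\iota_kz_k^{\rho_k}.
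\]

\begin{theorem}\label{main}
Under conditions {\bf(A)} and {\bf(B)}, the following holds.
\begin{enumerate}
\item As $(x,\e)\to(0,0)$,
\begin{equation}\label{asym}
\Pp^x(A_n)\sim w_\e(x)\,e^{-I(x)/\e^2}.
\end{equation}
The function $w_\e$ is obtained by iterating \eqref{wdag}, and is built from the numbers $\rho_k,\iota_k,c_k,s_{k,\pm}$ only. There is $\delta>0$ such that, uniformly in $|x|,\e\le\delta$,
\begin{equation}\label{two}
\Pp^x(A_n)\,e^{I(x)/\e^2}\asymp w_\e(x)\asymp\prod_{k=1}^n\frac{\ell_k}{\e}.
\end{equation}
\item Let $x=\xi\e^\alpha$ with $\xi\in\R$ and $\alpha>0$. Define $\theta$ by $\prod_k(\ell_k/\e)\asymp\e^\theta$. Then there is $h>0$ such that
\[
\Pp^x(A_n)=(h+o(1))\,\e^\theta e^{-I(x)/\e^2},\qquad\e\to0.
\]
\item As $x\uparrow0$, we have $I(x)\sim x^2/(2s_0^2)$. If there is no wrong turn, then $I(x)=0$ for small $x>0$. Otherwise, let $m$ be the first index with $\iota_m=-1$, and put $\rho_{0k}=\rho_1\cdots\rho_k$, $\rho_{00}=C_0=1$, $C_k=c_kC_{k-1}^{\rho_k}$. Then $r_0=\max_{0\le k\le m}\rho_{0k}$ and, as $x\downarrow0$,
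\begin{equation}\label{kappa}
I(x)\sim\kappa_0x^{2r_0},\qquad\frac1{2\kappa_0}=\sum_{0\le k\le m:\ \rho_{0k}=r_0}\frac{s_k^2}{C_k^2}.
\end{equation}
\item Conditioned on $A_n$, each ratio $\lambda_k(\tau^k-\tau^{k-1})/\log z_k^{-1}$ converges to $1$ in probability as $(x,\e)\to(0,0)$.
\end{enumerate}
\end{theorem}

\subsection{Cell escape chains}
For these chains $\theta$ has a simple form.

\begin{corollary}\label{cell}
Consider a cell escape chain, and let $x=\xi\e^\alpha$ with $\xi,\alpha>0$. Let $k_1<\dots<k_N$ be the indices with $R_k<1$. Put $\beta_0=(\alpha r_0)\wedge1$ and
\[
\beta_j=1\wedge\frac{\beta_{j-1}R_{k_j}}{2R_{k_j}-1}\ \text{ if }R_{k_j}>\tfrac12,\qquad\beta_j=1\ \text{ otherwise}.
\]
Then $\Pp^x(A_n)\sim h\e^\theta e^{-I(x)/\e^2}$ with
\[
\theta=1-\beta_N+\sum_{j=1}^N\beta_j\Big(\frac1{R_{k_j}}-1\Big).
\]
If $\alpha r_0<1$, then $\log\Pp^x(A_n)\sim-\kappa_0\xi^{2r_0}\e^{-2(1-\alpha r_0)}$.
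\end{corollary}

\begin{proof}
Put $t_0=\e\vee x^{r_0}$ and $t_k=\e\vee z_k^{R_k}$ for $1\le k<n$. By \eqref{zl}, if $R_k\ge1$, then $t_k=t_{k-1}$ and $\ell_k=\e$. If $k=k_j$, then $t_k\asymp\e^{\beta_j}$ and $\ell_k/\e=t_k^{1/R_k-1}$. Finally, $\ell_n/\e=\e/t_{n-1}$.
\end{proof}

\begin{remark}
The third case of \cite[Theorem~5.1]{BCP} is precisely $\alpha r_0<1$. If $\alpha r_0\ge1$, then every $\beta_j$ equals $1$ and $e^{-I(x)/\e^2}$ has a positive limit. We then recover the exponent $\sum_j(1/R_{k_j}-1)$ of that theorem. Random initial conditions are handled by integrating \eqref{asym}. In the third case the outcome depends on the lower tail of the initial law, which is why we fix the starting point.
\end{remark}

\begin{remark}
For two saddles and $\alpha r_0<1$, the corollary gives $\theta=1-\alpha\rho_1$ if $\rho_1\ge1$, and $\theta=\max\{1-\alpha,\,1/\rho_1-1\}$ if $\rho_1<1$. For $1/2<\rho_1<1$, the prefactor thus changes form at $\alpha=2-1/\rho_1$. We keep the exact action in the exponent because its lower order terms, divided by $\e^2$, need not be small.
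\end{remark}

\subsection{Heuristics for the model case}
This paragraph is not used in the proofs. Let $Z_k$ be the signed distance to the stable manifold of $O_k$, corrected for the noise acting along $\gamma_{k-1}$. To leading order,
\[
Z_1=x+\e s_0\Nc_0,\qquad Z_{k+1}=\iota_kc_kZ_k^{\rho_k}+\e s_k\Nc_k,
\]
with independent Gaussian $\Nc_k$, and $A_n$ requires all $Z_k$ to be positive. Suppose that finishing the chain from $Z_k=z$ costs $Kz^{2R_k}$. One step earlier, the cost is the minimum over $z>0$ of $(x-z)^2/(2s^2)+Kz^{2R_k}$. For $R_k>1$ it is best to postpone the effort. For $R_k<1$ it is best to cancel almost all of $x$ at once, and the remainder satisfies $z^{2R_k-1}\asymp x$. For $R_k\le1/2$ there is no remainder, and the optimal path enters the saddle. The scales $z_k$ and $\ell_k$ are the location and the width of the set on which the cost is within $\e^2$ of its minimum.

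\section{One saddle in rectified coordinates}\label{s:coord}

In Sections~\ref{s:coord}--\ref{s:step} we fix $k$ and drop it from $O_k,\lambda_k,\mu_k,\rho_k,c_k$. We write $s=s_{k-1,+}$ and $\tilde s=s_{k,-}$. Numerical subscripts on vectors denote coordinates.

\begin{lemma}\label{l:chart}
Near the arcs joining $x_{k-1}$ to $O$ and $O$ to $x_k$, there are $C^4$ coordinates $q$ and a $C^2$ function $\chi>0$ with $\chi(O)=1$ that have the following properties. The arcs are $\{0\}\times[0,L_2]$ and $[0,L_1]\times\{0\}$. For small $x$ and $y$, the points $x_{k-1}+xv_{k-1}$ and $x_k+\iota_kyv_k$ are $(x,L_2)$ and $(L_1,y)$. The generator of $X$, divided by $\chi$, is
\[
\Lc=b\cdot\nabla+\e^2\big(\tfrac12a:D^2+\beta\cdot\nabla\big).
\]
Here $\beta$ is bounded, $a\in C^2$ is positive definite, and the new drift $b\in C^2$ satisfies
\begin{equation}\label{form}
b_1=\lambda q_1,\qquad b_2(q_1,0)=0,\qquad\partial_2b_2\le-1/C,\qquad\partial_2b_2(0)=-\mu.
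\end{equation}
\end{lemma}

\begin{proof}
The invariant manifolds of $O$ are transversal $C^4$ curves. Flatten them near $O$, and continue the chart along the arcs by tubular neighborhoods whose end fibers lie on the two segments. The axes are invariant, so the first component of the drift is $\lambda q_1\chi(q)$ with $\chi\in C^2$. We have $\chi(0)=1$, and $\chi>0$ on the horizontal arc.

Multiplying $q_1$ by a smooth function $h(q_2)>0$, constant near $0$, adds $b_2h'/h$ to $\lambda\chi(0,q_2)$. Since $b_2(0,q_2)<0$ for $q_2>0$, this can make $\chi$ positive on the vertical arc too. We then divide the generator by $\chi$.

Multiplying $q_2$ by a smooth $h(q_1)>0$, constant near $0$, adds $\lambda q_1h'/h$ to $\partial_2b_2(q_1,0)$. Replacing $q_2$ by a smooth increasing $h(q_2)$, linear near $0$, adds $b_2h''/h'$ to $\partial_2b_2(0,q_2)$. These two changes make $\partial_2b_2$ negative on both arcs and do not affect $b_1$. All three changes keep the segments parallel to the axes and linearly parametrized near the arcs. It remains to rescale the coordinates.
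\end{proof}

Dividing by $\chi$ is a time change. It preserves exit distributions and the action of unparametrized paths. It also preserves $s$ and $\tilde s$. Indeed, $a\,dt$ is unchanged, and $\psi_k$ is the differential of the map that slides points along orbits to $\Sigma_k$.

Let $Y$ be the diffusion with generator $\Lc$ started at $(x,L_2)$. For small fixed $0<d\ll L_0\ll1$, let $\tau$ be its exit time from
\[
U=\big((-L_0,L_1)\times(-d,d)\big)\cup\big((-d,d)\times(-d,L_2+d)\big),
\]
and let $\Ec=\{Y_1(\tau)=L_1\}$. Put $M(t)=Y(t)-Y(0)-\int_0^tb(Y)\,du$. Let $\Gc_\eta$ be the event that $\tau\le\e^{-4}$ and that $M$ oscillates by at most $\eta$ on every subinterval of $[0,\tau]$ of length at most $1$.

\begin{lemma}\label{l:loc}
For small $\e$ and $\sqrt\e\le\eta\le1$, we have $\Pp(\Gc_\eta^c)\le e^{-\eta^2/(C\e^2)}$. On $\Gc_\eta$, for $t\le\tau$,
\begin{equation}\label{shadow}
|Y_1(t)-e^{-\lambda(\tau-t)}Y_1(\tau)|\le C\eta,\qquad-C\eta\le Y_2(t)\le L_2e^{-t/C}+C\eta.
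\end{equation}
For small $x$, the event that $X$ leaves $D_k$ through $\Sigma_k$ differs from $\Ec$ by an event of probability at most $e^{-1/(C\e^2)}$.
\end{lemma}

\begin{proof}
Since $\Lc q_1^2\ge\e^2/C$, we have $\E\tau\le C\e^{-2}$ from any point of $U$. The Markov property then gives $\Pp\{\tau>\e^{-4}\}\le e^{-1/(C\e^2)}$. The exponential martingale inequality on each unit interval completes the first claim.

If $m(t)\in[1/C,C]$, integration by parts on unit intervals shows that on $\Gc_\eta$
\[
\Big|\int_0^t\exp\Big(-\int_u^tm\Big)\,dM(u)\Big|\le C\eta,
\]
and the same holds backward in time. Solving the equation for $Y_1$ backward and the one for $Y_2$ forward gives \eqref{shadow}.

For small fixed $\eta$, it follows that on $\Gc_\eta$ the process leaves $U$ through $q_1=L_1$ or $q_1=-L_0$. In the second case, by {\bf(B)}, the deterministic flow carries the exit point out of $\overline D_k$ in bounded time and away from $\Sigma_k$. The diffusion does the same except with probability $e^{-1/(C\e^2)}$.
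\end{proof}

\section{Extremals and the cost of a passage}\label{s:ext}

\subsection{Extremals with a given passage time}
Let $H(q,p)=p\cdot\mathsf v(q,p)$, where $\mathsf v=b-\frac12ap$, and put $B=D_q\mathsf v$. An \emph{extremal} is a solution of the Hamiltonian boundary value problem
\begin{equation}\label{bvp}
\dot\varphi=b-ap,\quad\dot p=-B^*p,\qquad\varphi_2(0)=L_2,\quad p_1(0)=P,\quad\varphi_1(T)=L_1,\quad p_2(T)=Q.
\end{equation}
Its endpoints $x=\varphi_1(0)$ and $y=\varphi_2(T)$, its energy $H$, and its action $S=\frac12\int_0^Tp\cdot ap\,dt$ are functions of $(P,Q,T)$. Letter subscripts denote partial derivatives. For a small $\nu>0$, set
\[
z=L_1e^{-\lambda T},\qquad\varpi(t)=e^{-\nu t}+e^{-\nu(T-t)},\qquad J=\int_0^Te^{-\lambda t-\mu(T-t)}dt.
\]
Then $z+z^\rho\le CJ$. Moreover, $J\asymp z^\rho$ if $\rho<1$, and $J\le CTz$ if $\rho\ge1$.

\begin{lemma}\label{l:ext}
For small $P,Q,z$, problem \eqref{bvp} has a unique solution close to the arcs with $p$ small. It is $C^1$ in $(P,Q,T)$, and $|\varphi|\le C\varpi$, $|p|\le C(|P|+|Q|)\varpi$. We have
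\begin{equation}\label{var}
dS=P\,dx-Q\,dy+H\,dT,\qquad x_T=-H_P,\quad y_T=H_Q,\quad x_Q=-y_P.
\end{equation}
There is $c>0$ such that, as $(P,Q,z)\to0$,
\begin{equation}\label{Hest}
\begin{aligned}
H&=(\lambda+o(1))zP-(\mu c+o(1))z^\rho Q+O(|PQ|J),\\
H_T&=-(\lambda^2+o(1))zP+(\mu^2c+o(1))z^\rho Q+O(|PQ|J),\\
H_P&=(\lambda+o(1))z+O(|Q|J),\qquad H_Q=-(\mu c+o(1))z^\rho+O(|P|J),
\end{aligned}
\end{equation}
\begin{equation}\label{xy}
x_P=s^2+o(1),\qquad y_Q=-\tilde s^2+o(1),\qquad y_P=O(J+|Q|).
\end{equation}
For $P=Q=0$, we have $x=z$ and $y\sim cz^\rho$.
\end{lemma}

\begin{proof}
\emph{Step 1: existence.} For $P=Q=0$, the solution consists of $p=0$ and an orbit of $b$. By \eqref{form}, the linearization at this solution is triangular. One solves for $p_2$ backward, $p_1$ forward, $\varphi_1$ backward, and $\varphi_2$ forward. Each of these scalar equations contracts at rate at least $1/C$ in the direction of integration. Hence, for small $\nu$, the solution operator is bounded uniformly in $T$, both in the uniform norm and in the norm $\sup|\cdot|/\varpi$. The Hamiltonian vector field is $C^1$. The implicit function theorem therefore gives the solution, and shows that its derivatives in $P$ and $Q$ are $O(\varpi)$.

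To vary $T$, we keep the interval fixed and multiply the vector field by $1+\varsigma$ on $[T/2,T/2+1]$. For functions of $t$, the symbol $\partial_T$ denotes the derivative in $\varsigma$ at $0$. The vector field is $O(e^{-\nu T/2})$ on this subinterval, so $\partial_T(\varphi,p)=O(e^{-\nu T/2})$ uniformly in $t$.

The first identity in \eqref{var} is the first variation formula for the action. The others hold because $-x\,dP+y\,dQ+H\,dT=d(S-Px+Qy)$ is closed.

\emph{Step 2: the two modes of the momentum.} Fix an extremal. Let $f$ and $g$ solve the linear equation $\dot p=-B(t)^*p$ with $(f_1(0),f_2(T))=(1,0)$ and $(g_1(0),g_2(T))=(0,1)$. Then $p=Pf+Qg$. Up to terms with coefficients $O(|p|)$, which are small in $L^1$, the functions $\hat f=e^{\lambda t}f$ and $\hat g=e^{\mu(T-t)}g$ satisfy
\[
\begin{aligned}
\hat f_1'&=-\partial_1b_2\,\hat f_2,&\qquad\hat f_2'&=(\lambda-\partial_2b_2)\hat f_2,\\
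\hat g_1'&=-(\lambda+\mu)\hat g_1-\partial_1b_2\,\hat g_2,&\hat g_2'&=-(\mu+\partial_2b_2)\hat g_2.
\end{aligned}
\]
Both $\partial_1b_2$ and $\mu+\partial_2b_2$ are $O(\varpi)$. Thus these triangular problems have solution operators bounded from $L^1$ to $L^\infty$, uniformly in $T$, and so do the full problems. It follows that
\[
\hat f=(1,0)+o(1),\qquad\hat g_2\asymp1,\qquad|\hat f_2|+|\hat g_1|\le C\varpi,
\]
and that the derivatives of $\hat f,\hat g$ in $P$ and $Q$ are bounded. In particular, $\hat f'$ and $\hat g'$ are $O(\varpi)$. Together with Step 1, this gives $\partial_T\hat f,\,\partial_T\hat g=O(Te^{-\nu T/2})$.

\emph{Step 3: the energy.} Along the extremal,
\[
\dot{\mathsf v}=B(\mathsf v-\tfrac12ap)+\tfrac12aB^*p=B\mathsf v+\Omega p,\qquad\Omega=\tfrac12(aB^*-Ba).
\]
The matrix $\Omega$ is antisymmetric, so $\frac d{dt}(f\cdot\mathsf v)=Q\,f\cdot\Omega g$. Evaluating $H=p\cdot\mathsf v$ at $t=0$, we obtain the exact identity
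\[
H=Pe^{-\lambda T}\hat f_1(T)\mathsf v_1(T)+Qe^{-\mu T}\hat g_2(0)\mathsf v_2(0)-PQ\int_0^Te^{-\lambda t-\mu(T-t)}\hat f\cdot\Omega\hat g\,dt.
\]
The products $\hat f_1(T)\mathsf v_1(T)$ and $\hat g_2(0)\mathsf v_2(0)$ have bounded derivatives in $P,Q$ and exponentially small derivatives in $T$. They therefore converge as $(P,Q,z)\to0$. The first limit is $\lambda L_1$. The second is negative, and we denote it by $-\mu cL_1^\rho$. The integral and its three derivatives are $O(J)$. This proves \eqref{Hest}. For $P=Q=0$, integrating $y_T=H_Q$ from $T$ to $\infty$ gives $y\sim cz^\rho$.

\emph{Step 4: the endpoints.} A variation in $P$ or $Q$ satisfies $\delta\dot\varphi=\tilde B\,\delta\varphi-a\,\delta p$, where $\tilde B=D_q(b-ap)$ and $\delta\varphi_2(0)=\delta\varphi_1(T)=0$. Define $\tilde f,\tilde g$ as in Step 2 with $\tilde B$ in place of $B$. They obey the same estimates, and integration by parts gives
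\[
\delta x=\int_0^T\tilde f\cdot a\,\delta p\,dt,\qquad\delta y=-\int_0^T\tilde g\cdot a\,\delta p\,dt.
\]
By Step 2, $p_P-f$ and $p_Q-g$ are $O(|P|e^{-\lambda t}+|Q|e^{-\mu(T-t)})$. This gives the bound on $y_P$. In the limit, $f(t)$ and $\tilde f(t)$ become the normalized decaying solution of the adjoint equation on the stable arc. Likewise $g(T-t)$ and $\tilde g(T-t)$ become the one on the unstable arc. Dominated convergence gives the rest of \eqref{xy}.
\end{proof}

\subsection{Minimizing over the passage time}
We call $V:\R\to[0,\infty)$ a \emph{regular cost} if it is convex, $V'$ is Lipschitz, $V(0)=0$, and on each side of $0$ one of the following holds:
\begin{itemize}
\item $V$ vanishes near $0$, in which case we put $r_\pm=\infty$;
\item $V''(\pm y)\sim2r_\pm(2r_\pm-1)\kappa_\pm y^{2r_\pm-2}$ as $y\downarrow0$, with $r_\pm\ge1$ and $\kappa_\pm>0$.
\end{itemize}
Only the germ at $0$ matters, and costs defined near $0$ are extended by their tangent lines. Derivatives of $V'$, and of functions defined through it, stand for arbitrary limits of difference quotients. Since $x,y,H$ are $C^1$, implicit differentiation applies to such limits, with $V''$ replaced by a limit of its local averages.

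Fix a regular cost and write $r=r_+$, $\kappa=\kappa_+$. Put
\[
R=\rho r,\qquad\bar c=\frac c{1+\tilde s^2V''(0+)},\qquad K=\kappa c\,\bar c^{\,2r-1},\qquad G(z)=Kz^{2R},
\]
with $G=RG=0$ if $r=\infty$. The model cost and its excess over the minimum are
\[
\hat\Phi(x,z)=\frac{(x-z)^2}{2s^2}+G(z),\qquad\Delta(x,z)=\hat\Phi(x,z)-\inf_{z'>0}\hat\Phi(x,z').
\]
For small $x$, the infimum is approached at $\hat z=0$ if $x\le0$ or $R\le1/2$. Otherwise it is attained at the root $\hat z$ of $z+s^2G'(z)=x$.

\begin{lemma}\label{l:cost}
For small $x$ and $T\ge T_0$, with $T_0$ large, there is a unique extremal from $(x,L_2)$ with $Q=V'(y)$. Let $\Phi(x,T)=S+V(y)$ and $V^\dagger(x)=\inf_{T\ge T_0}\Phi(x,T)$.
\begin{enumerate}
\item $V^\dagger$ is a regular cost with $r^\dagger_-=1$, $\kappa^\dagger_-=1/(2s^2)$, and $r_+^\dagger=R\vee1$. If $R<\infty$, then
\begin{equation}\label{krec}
\frac1{2\kappa_+^\dagger}=s^2\ONE_{R\le1}+c^{-2r}\Big(\frac1{2\kappa}+\tilde s^2\ONE_{r=1}\Big)\ONE_{R\ge1}.
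\end{equation}
\item Let $(x,z)\to0$. Then $P$, $Q$, $H=\Phi_T$, and $\Phi_{TT}$ tend to $0$. There is $\vartheta=\vartheta(x)\to1$ such that the extremal with $L_1e^{-\lambda T}=\vartheta z$ satisfies
\begin{equation}\label{comp}
\Phi+\tfrac12H^2-V^\dagger(x)=(1+o(1))\Delta(x,z),\qquad y=\bar cz^\rho+o\big(z^\rho+\sqrt{\Delta(x,z)}\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: elimination of $Q$.} By Lemma~\ref{l:ext},
\[
y=(c+o(1))z^\rho+O(|P|J)-(\tilde s^2+o(1))Q.
\]
Since $y_Q<0$ and $V'$ is monotone, the equation $Q=V'(y)$ has a unique solution $Q(P,T)$. It satisfies $|Q|+|y|\le C(z^\rho+|P|J)\le CJ$. Let $\mathsf H(P,T)$ and $\mathsf x(P,T)$ be the resulting energy and initial point. With $\varkappa=V''/(1-y_QV'')\in[0,C]$, we get from \eqref{var}
\[
\mathsf H_T=H_T+\varkappa H_Q^2,\qquad\mathsf H_P=-\mathsf x_T=H_P+\varkappa H_Qy_P,\qquad\mathsf x_P=x_P-\varkappa y_P^2.
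\]
We claim that, as $(P,z)\to0$,
\begin{equation}\label{red}
\begin{aligned}
\mathsf H&=\lambda zP-2R\lambda G+o(z|P|+G),&\quad\mathsf H_P&=(\lambda+o(1))z+O(G),\\
\mathsf H_T&=-\lambda^2zP+(2R\lambda)^2G+o(z|P|+G),&\mathsf x_P&=s^2+o(1).
\end{aligned}
\end{equation}
The last relation is immediate. The term $|PQ|J$ in \eqref{Hest} is $o(z^\rho|Q|)$ if $\rho<1$, and $O(|P|J^2)=o(z|P|)$ if $\rho\ge1$. Along a subsequence, one of two cases occurs.

\emph{Case I: $|P|J=o(z^\rho)$.} This is automatic if $\rho<1$. Here $y\sim\bar cz^\rho$. If $r=\infty$, then $Q=\varkappa=0$. Otherwise,
\[
\mu cz^\rho Q\sim2R\lambda G,\qquad\varkappa H_Q^2\sim(2r-1)\mu^2cz^\rho Q.
\]
Since $r\mu=R\lambda$, this gives the formulas for $\mathsf H$ and $\mathsf H_T$. The errors $|Q|J$ and $\varkappa H_Qy_P$ in $\mathsf H_P$ are $O(G)$ if $\rho<1$, and $O(J^2)=o(z)$ if $\rho\ge1$.

\emph{Case II: $z^\rho=O(|P|J)$.} Then $\rho\ge1$, and $Q$, $y$, $H_Q$ are $O(|P|J)$. So $G$, $z^\rho Q$, and $\varkappa H_Q^2$ are all $O(P^2J^2)=o(z|P|)$. The errors in $\mathsf H_P$ are again $O(J^2)$. This proves \eqref{red}.

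\emph{Step 2: elimination of $P$.} We have $\mathsf x(0,T)\to0$ as $T\to\infty$. Integrating $\mathsf x_T$ and $\mathsf x_P$ gives
\[
\mathsf x=(s^2+o(1))P+(1+o(1))z+O(G).
\]
Thus $x$ and $T$ determine $P$. By \eqref{var},
\[
\Phi_x=P,\qquad\Phi_T=\mathsf H,\qquad\Phi_{xx}=1/\mathsf x_P,\qquad\Phi_{TT}=\mathsf H_T+\mathsf H_P^2/\mathsf x_P.
\]
Regard $\hat\Phi$ as a function of $T$. Substituting \eqref{red}, we find
\begin{equation}\label{C2}
\Phi_T=\hat\Phi_T+o(\Lambda),\qquad\Phi_{TT}=\hat\Phi_{TT}+o(\Lambda),\qquad\Lambda:=z|x|+z^2+G(z),
\end{equation}
where $\hat\Phi_T=\lambda zs^{-2}(x-z-s^2G'(z))$.

\emph{Step 3: comparison with the model.} Suppose first that $x\le0$ or $R\le1/2$. Then $-\hat\Phi_T\asymp\Lambda$, so $\Phi_T\sim\hat\Phi_T<0$. Hence $V^\dagger=\Phi(x,\infty)$ and $\Phi-V^\dagger\sim\Delta$. We take $\vartheta=1$.

Suppose next that $x>0$ and $R>1/2$, and let $\hat T$ correspond to $\hat z$. The function $z+s^2G'(z)$ is a sum of positive powers of $z$. Hence $\hat\Phi_{TT}\asymp\Lambda$ for $|T-\hat T|\le1/C$, and $|\hat\Phi_T|\asymp\Lambda\min\{1,|T-\hat T|\}$ throughout. By \eqref{C2}, $\Phi$ has a unique critical point $T_*=\hat T+o(1)$, which is its minimum. Moreover,
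\[
\Phi_T(T_*+t)\sim\hat\Phi_T(\hat T+t)
\]
uniformly in $t$. For small $|t|$ this follows from the second relation in \eqref{C2}, and for other $t$ from the first. Integrating in $t$ gives $\Phi-V^\dagger\sim\Delta$ after rescaling $z$ by $\vartheta=e^{-\lambda(T_*-\hat T)}$. This step has used only \eqref{C2}.

On $[T-1,T+1]$ we have $|\Phi_T|+|\Phi_{TT}|\le C\Lambda$ and $\Phi\ge V^\dagger$. Taylor's formula with increment $-\Phi_T/(C\Lambda)$ therefore yields $H^2\le C\Lambda(\Phi-V^\dagger)$. This proves the first half of \eqref{comp}. The second half is clear in Case I. In Case II, $|H|\asymp z|P|$, so
\[
|y|+z^\rho\le C|P|J\le CT|H|\le CT\sqrt{\Lambda\Delta}=o(\sqrt\Delta).
\]

\emph{Step 4: regularity of $V^\dagger$.} Where $V^\dagger=\Phi(x,\infty)$, the formula for $\Phi_{xx}$ gives $(V^\dagger)''\to s^{-2}$ as $x\to0$. Also $V^\dagger(0)=0$, and $P\to0$ as $T\to\infty$ when $x=0$.

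If $x>0$ and $R=\infty$, then $\mathsf H=0$ forces $P=0$, and hence $Q=0$ and $V^\dagger=0$.

If $x>0$ and $1/2<R<\infty$, then $(V^\dagger)'=P$ on the curve $\mathsf H=0$. There \eqref{red} gives $P\sim G'(z)$, $\mathsf H_P\sim\lambda z$, and $\mathsf H_T\sim\lambda^2z^2G''(z)$. Along this curve,
\[
\frac{dP}{dT}\sim-\lambda zG''(z),\qquad\frac{dx}{dT}\sim-\lambda z\big(1+s^2G''(z)\big).
\]
Therefore $(V^\dagger)''\sim G''(\hat z)/(1+s^2G''(\hat z))$. For $R>1$ we have $\hat z\sim x$, so this is asymptotic to $G''(x)$. It tends to $2K/(1+2Ks^2)$ for $R=1$, and to $s^{-2}$ for $R<1$. This proves \eqref{krec}.
\end{proof}

\section{Gaussian approximation along an extremal}\label{s:gauss}

For an extremal, put $T'=T+H$ and $F=S+Qy+\frac12H^2$. Start $Y$ at the initial point of the extremal and define
\[
\Xi=\ONE_\Ec\exp\big\{-\e^{-2}\big(\tfrac12(\tau-T')^2+QY_2(\tau)\big)\big\}.
\]

\begin{lemma}\label{l:bar}
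As $(P,Q,z,\e)\to0$,
\[
\E\,\Xi=\frac{\lambda z}s\exp\Big\{-\frac F{\e^2}+o(1)+O(\e T)\Big\}+O\big(e^{-1/(C\e^2)}\big).
\]
\end{lemma}

\begin{proof}
Continue the extremal slightly past $T$. Put $\zeta=q-\varphi(t)$ and $\omega=(|P|+|Q|)\varpi$. Let $\Gamma$ solve
\[
\dot\Gamma=2\lambda\Gamma-a_{11}(\varphi),\qquad\Gamma(T)=(\lambda L_1)^2.
\]
Then $\Gamma\asymp1$ and $\Gamma(0)\to s^2$, and
\begin{equation}\label{amp}
\exp\Big\{-\int_0^T\frac{a_{11}(\varphi)}{2\Gamma}\,dt\Big\}=\frac{\lambda z}{\sqrt{\Gamma(0)}}.
\end{equation}
We work in the tube $\{|\zeta|<\delta_1,\ q_1<L_1\}$, with $\delta_1$ small and fixed. Define
\[
\Psi(t,q)=\frac12\int_t^Tp\cdot ap\,du+p(t)\cdot\zeta+\frac{\zeta_1^2}{2\Gamma(t)},\qquad\Theta=\omega N+N^{3/2},\qquad N=\frac{\zeta_1^2}\Gamma+\beta_*\zeta_2^2,
\]
where $\beta_*>0$ is a small constant. Note that $\Theta\asymp\omega|\zeta|^2+|\zeta|^3$.

\emph{The residuals.} Expand $\partial_t\Psi+H(q,\nabla\Psi)$ in $\zeta$. The constant and linear terms vanish by \eqref{bvp}. The quadratic terms that contain no factor of $p$ add up to
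\[
\zeta_1^2\Big(\frac\lambda\Gamma-\frac{a_{11}+\dot\Gamma}{2\Gamma^2}\Big)=0.
\]
Thus $\partial_t\Psi+H(q,\nabla\Psi)=O(\Theta)$.

On the end $q_1=L_1$ of the tube, $\zeta_1=-\lambda L_1(t-T)(1+O(\omega+|t-T|))$. The first two terms of $\Psi$ have $t$-derivative $-H+\dot p\cdot\zeta$ and $q_2$-derivative $p_2(t)$. Hence, on this end,
\[
\Psi=\Psi_\partial+O(\Theta),\qquad\Psi_\partial:=\tfrac12(t-T)^2-H(t-T)+Q(q_2-y).
\]
Observe that $\Xi=\ONE_\Ec\exp\{-(\Psi_\partial(\tau,Y(\tau))+F-S)/\e^2\}$.

\emph{The barriers.} Let $\mathcal D=\partial_t+(b-a\nabla\Psi)\cdot\nabla$. Up to errors $O((\omega+|\zeta|)|\zeta|^2)$,
\[
\mathcal D\frac{\zeta_1^2}\Gamma=-\frac{a_{11}}{\Gamma^2}\zeta_1^2,\qquad\mathcal D\zeta_2^2=2\,\partial_2b_2\,\zeta_2^2+O(|\zeta_1\zeta_2|).
\]
So $\mathcal DN\le-N/C$ for small $\beta_*$, $\delta_1$, and $\omega$. Since $|\dot\omega|\le\nu\omega$ and $\nu$ may be taken small, $\mathcal D\Theta\le-\Theta/C$. Also $|\nabla\Theta|^2\le C(\omega+|\zeta|)\Theta$.

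Set $\Psi_\pm=\Psi\pm M_0\Theta$. Choosing $M_0$ large and then $\delta_1$ small, we obtain
\[
\pm\big(\partial_t\Psi_\pm+H(q,\nabla\Psi_\pm)\big)\le-\Theta\ \text{ in the tube},\qquad\pm(\Psi_\pm-\Psi_\partial)\ge\Theta\ \text{ on its end}.
\]
Furthermore,
\[
\tfrac12a:D^2\Psi_\pm+\beta\cdot\nabla\Psi_\pm=\frac{a_{11}(\varphi)}{2\Gamma}+O(\omega+|\zeta|),
\]
and $C\e^2|\zeta|\le\Theta+C'\e^3$ by Young's inequality. For large $C_1$, the functions
\[
\mathsf u_\pm=\exp\Big\{-\frac{\Psi_\pm}{\e^2}+\int_0^t\Big(\frac{a_{11}(\varphi)}{2\Gamma}\pm C_1(\omega+\e)\Big)du\Big\}
\]
therefore satisfy $\pm(\partial_t+\Lc)\mathsf u_\pm\ge0$ in the tube. At the starting point both equal $e^{-S/\e^2}$.

Stop $\mathsf u_\pm(t,Y(t))$ at the exit from the tube, and let $\mathcal T$ be the event that this exit occurs through the end. There, replacing $\int_0^t$ by $\int_0^T$ costs $O(|\zeta|)$, which is at most $\Theta/\e^2+C\e$. On the lateral boundary, $\Psi_+\ge1/C$ because $p\to0$. Since $\int\omega=o(1)$, optional stopping and \eqref{amp} give the asserted formula for $\E[\Xi;\mathcal T]$.

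\emph{Paths that leave the tube.} Fix a small $\eta$. On $\Ec\cap\Gc_\eta\cap\{|\tau-T|\le\eta\}$, relation \eqref{shadow} gives $|Y_1-\varphi_1|\le C\eta+o(1)$. The contraction in \eqref{form} then gives the same bound for $Y_2-\varphi_2$, as in Lemma~\ref{l:loc}. So this event is contained in $\mathcal T$. On $\Gc_\eta^c$ we use Lemma~\ref{l:loc} and the bound $\Xi\le e^{o(1)/\e^2}$. If $|\tau-T|>\eta$, then $\Xi\le e^{-\eta^2/(3\e^2)}$. Hence $\E[\Xi;\mathcal T^c]\le e^{-1/(C\e^2)}$.
\end{proof}

\begin{corollary}\label{c:gauss}
Let $(P,Q,z,\e)\to0$ with $T\le\e^{-1/2}$. Then $\E\,\Xi\sim\lambda zs^{-1}e^{-F/\e^2}$. Under the measure $\Xi\,d\Pp/\E\,\Xi$, the variable $(Y_2(\tau)-y)/\e$ converges to $\tilde s\Nc$, in law and with all exponential moments.
\end{corollary}

\begin{proof}
The first claim holds because $F\to0$. By Lemma~\ref{l:ext}, the map $(P,T)\mapsto(x,T')$ has Jacobian $\mathrm{diag}(s^2,1)+o(1)$, and its derivative in $Q$ is $o(1)$. We may therefore vary $Q$ by $O(\e)$ with $x$ and $T'$ fixed. This changes $P$ and $T$ by $o(\e)$. Along this family, \eqref{var} and \eqref{xy} give $dF/dQ=y$ and $dy/dQ=-\tilde s^2+o(1)$.

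Apply the first claim to $Q$ and to $Q+\e v$, and take the ratio. The tilted expectation of $\exp\{-v(Y_2(\tau)-y)/\e\}$ tends to $e^{\tilde s^2v^2/2}$ for every real $v$. Convergence of moment generating functions implies convergence in law.
\end{proof}

\section{Transition through one saddle}\label{s:step}

\subsection{The prefactor}
Given a regular cost $V$, put $\mathsf t(y)=\e+(|y|\wedge\frac12)^{r_\pm}$ for $\pm y\ge0$. A family of measurable functions $w=w_\e:\R\to(0,\infty)$ is a \emph{regular weight} for $V$ if the following holds.
\begin{enumerate}
\item[(W1)] $w(y')\sim w(y)$ whenever $(y,\e)\to0$ and $y'-y=o(\e+|y|)$.
\item[(W2)] $w(y')\le C\big(\mathsf t(y)/\mathsf t(y')+\mathsf t(y')/\mathsf t(y)\big)^Cw(y)$ whenever $yy'\ge0$.
\item[(W3)] For all $\xi\in\R$ and $\alpha>0$, there are $h>0$ and $\theta$ with $w(\xi\e^\alpha)\sim h\e^\theta$.
\end{enumerate}
Passing through $0$ when $y$ and $y'$ have different signs, we deduce that for small $\e$
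\begin{equation}\label{temp}
\e^C\le w\le\e^{-C},\qquad w(y')\le C(1+|y'-y|/\e)^Cw(y),\quad y,y'\in\R.
\end{equation}

Let $V_*(y)=\frac12V''(0\pm)y^2$ for $\pm y\ge0$, and put $D(y,y')=V_*(y')-V_*(y)-V_*'(y)(y'-y)$. We define
\begin{equation}\label{wdag}
\begin{aligned}
\tilde w(y)&=\E\big[w(y+\e\tilde s\Nc)\,e^{-D(y,\,y+\e\tilde s\Nc)/\e^2}\big],\\
w^\dagger(x)&=\frac1{\sqrt{2\pi}\,\e s}\int_0^1e^{-\Delta(x,z)/\e^2}\,\tilde w(\bar cz^\rho)\,dz.
\end{aligned}
\end{equation}
The second formula is used on a small interval around $0$, and $w^\dagger$ is extended by its values at the endpoints.

By \eqref{temp}, $\tilde w\asymp w$. The weight $\tilde w$ is regular, by dominated convergence. Indeed, if $y/\e$ converges, we apply (W1) and (W3) under the expectation. If $y/\e\to\pm\infty$, then $\tilde w(y)/w(y)\to(1+\tilde s^2V''(0\pm))^{-1/2}$.

\begin{lemma}\label{l:weight}
\begin{enumerate}
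\item For small $x$ and $\e$, we have $w^\dagger(x)\asymp\e^{-1}\ell_\e(x)\,w(z_\e(x)^\rho)$.
\item Let $(x,\e)\to0$. The integral defining $w^\dagger(x)$ changes by a factor $1+o(1)$ if, uniformly in $z$, we replace $\Delta$ by $\Delta+o(\e^2+\Delta)$ and $\bar cz^\rho$ by $\bar cz^\rho+o(z^\rho+\e+\sqrt\Delta)$. The same is true if, in addition, we restrict it to $C\exp(-\lambda\e^{-1/2})\le z\le C(|x|+\e)^{1/2}$.
\item $w^\dagger$ is a regular weight for $V^\dagger$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<z\le1$ and small $x$,
\begin{equation}\label{well}
\Delta\asymp|x|z+z^{2\bar R}\quad(x\le0),\qquad\Delta\asymp(z^{\bar R}-\hat z^{\bar R})^2\quad(x>0).
\end{equation}
This is immediate when $\hat z=0$. Otherwise it follows from $\hat\Phi_{zz}\asymp z^{2\bar R-2}$, and in that case $\hat z$ is asymptotic to a constant times $x^{1/(2\bar R-1)}$. Consequently, the set $\{\Delta\le m\e^2\}$ has length comparable to $\ell_\e(x)$ for $m=1$, and at most $Cm^C\ell_\e(x)$ for $m\ge1$.

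If $R<\infty$, then $|z^R-\hat z^R|\le C\sqrt\Delta$. Hence (W2) gives, for every $R$,
\begin{equation}\label{dom}
\big(\tilde w(\bar cz^\rho)/w(z_\e(x)^\rho)\big)^{\pm1}\le C(1+\Delta/\e^2)^C.
\end{equation}
Part 1 follows.

By \eqref{temp}, the bound \eqref{dom} survives the perturbations in part 2. So the set $\{\Delta>m\e^2\}$ carries a small fraction of either integral when $m$ is large. On its complement the integrands are asymptotically equal, by (W1). The excluded ranges of $z$ contribute less than any power of $\e$: the lower one is very short, and on the upper one $\Delta\ge\e/C$. This proves part 2.

We turn to part 3. To check (W2), use part 1. For $x\le0$, we have $w(z_\e(x)^\rho)\asymp w(0)$ and $\ell_\e(x)=\e^2/\max\{|x|,\e^{2-1/\bar R}\}$. For $x>0$ and $R\ge1$, we have $\ell_\e=\e$ and $\mathsf t(z_\e(x)^\rho)\asymp\e+x^R$. For $x>0$ and $R<1$, both $\ell_\e(x)/\e$ and $\mathsf t(z_\e(x)^\rho)$ are comparable to powers of $\e+x^{R/(2R-1)}$, which is read as $\e$ if $R\le1/2$. In each case (W2) follows.

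To check (W1), let $x'-x=o(\e+|x|)$. If $x=O(\e)$, then $\hat z=O(\e)$, and
\[
|\Delta(x',z)-\Delta(x,z)|\le C|x'-x|(z+\e)=o(\e^2+\Delta).
\]
If $|x|/\e\to\infty$, then $\hat\Phi(x',\cdot)$ satisfies \eqref{C2} in place of $\Phi$. Step 3 of Lemma~\ref{l:cost} then shows that $\Delta(x',\vartheta z)\sim\Delta(x,z)$ for some $\vartheta\to1$. In both cases part 2 applies.

To check (W3), let $x=\xi\e^\alpha$, and define $\gamma$ by $\ell_\e(x)\asymp\e^\gamma$. The number $\hat z$ is either zero or asymptotic to a constant times a power of $\e$. If $\hat z/\e^\gamma\to\infty$, substitute $z=\hat z+\e^\gamma v$. Then $\Delta/\e^2$ tends to a positive multiple of $v^2$, and $\tilde w(\bar cz^\rho)\sim\tilde w(\bar c\hat z^\rho)$. Otherwise substitute $z=\e^\gamma v$. For each $v$, the terms $xz/\e^2$, $z^2/\e^2$, and $G(z)/\e^2$ are constants times nonnegative powers of $\e$. So $\Delta/\e^2$ converges, and (W3) applies to $\tilde w(\bar cz^\rho)$, with an exponent that does not depend on $v$ by (W2). In both cases we conclude by dominated convergence, using \eqref{well} and \eqref{dom}.
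\end{proof}

\subsection{The induction step}

\begin{proposition}\label{step}
Let $V$ be a regular cost and $w$ a regular weight for it. Suppose that $0\le u\le1$ and $u(y)\sim w(y)e^{-V(y)/\e^2}$ as $(y,\e)\to0$. Then, as $(x,\e)\to0$,
\[
u^\dagger(x):=\E[u(Y_2(\tau));\Ec]\sim w^\dagger(x)\,e^{-V^\dagger(x)/\e^2}.
\]
\end{proposition}

\begin{proof}
Call a quantity negligible if it is $o(\e^me^{-V^\dagger(x)/\e^2})$ for every $m$. Let $\eta=(|x|+\e)^{1/2}$. Since $V^\dagger(x)\le Cx^2$, Lemma~\ref{l:loc} shows that $\Pp(\Gc_\eta^c)$ is negligible. On $\Gc_\eta\cap\Ec$, we have $L_1e^{-\lambda\tau}\le C\eta$ and $Y_2(\tau)\to0$ uniformly. We may thus replace $u$ by $we^{-V/\e^2}$.

Insert a Gaussian density centered at $\tau$. Up to a factor $1+o(1)$ and negligible terms, $u^\dagger(x)$ equals
\begin{equation}\label{window}
\int\frac{dT'}{\sqrt{2\pi}\,\e}\,\E\Big[e^{-(\tau-T')^2/(2\e^2)}\big(we^{-V/\e^2}\big)(Y_2(\tau));\Ec\Big].
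\end{equation}
The integral is over $T'\le2\e^{-4}$ with $L_1e^{-\lambda T'}\le C\eta$.

Write $T'=T+\Phi_T(x,T)$. By Lemma~\ref{l:cost}, this is a change of variables with $dT'/dT=1+o(1)$. Take the extremal of that lemma, for which $Q=V'(y)$. The expectation in \eqref{window} is
\[
e^{(Qy-V(y))/\e^2}\,\E\Big[\Xi\,w(Y_2(\tau))\exp\big\{-\e^{-2}\big(V(Y_2(\tau))-V(y)-Q(Y_2(\tau)-y)\big)\big\}\Big].
\]
Note that $F-Qy+V(y)=\Phi+\frac12H^2$, and that the last exponential is at most $1$ by convexity.

For $T>\e^{-1/2}$, Lemma~\ref{l:bar} and \eqref{temp} bound this expression by
\[
\e^{-C}e^{-\lambda T/2}e^{-V^\dagger(x)/\e^2}+e^{-1/(C\e^2)}.
\]
This range of $T$ is therefore negligible.

For $T\le\e^{-1/2}$, put $Y_2(\tau)=y+\e v$. Locally uniformly in $v$, the last exponent equals $-D(y,y+\e v)/\e^2+o(1)$. By (W1) and \eqref{temp}, the functions $v\mapsto w(y+\e v)/w(y)$ are asymptotically equicontinuous on bounded sets and grow at most polynomially. Corollary~\ref{c:gauss} shows that the expression is asymptotic to
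\[
\lambda zs^{-1}\,e^{-(\Phi+H^2/2)/\e^2}\,\tilde w(y),
\]
uniformly in $T$. Since $\lambda z\,|dT|=|dz|$, we arrive at
\begin{equation}\label{final}
e^{-V^\dagger(x)/\e^2}\int\frac{dz}{\sqrt{2\pi}\,\e s}\exp\Big\{-\frac{\Phi+\frac12H^2-V^\dagger(x)}{\e^2}\Big\}\,\tilde w(y).
\end{equation}
Rescale $z$ by $\vartheta$, and apply \eqref{comp} and Lemma~\ref{l:weight}(2). The integral is asymptotic to $w^\dagger(x)$. As $w^\dagger\ge\e^C$, the negligible terms can be dropped.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

\subsection{The probability}
Let $u_k(x)$ be the probability of making the exits numbered $k+1,\dots,n$ when starting from $x_k+xv_k$. We begin with $u_n=1$, $V_n=0$, and $w_n=1$.

Suppose that $u_k\sim w_ke^{-V_k/\e^2}$ with a regular cost and weight. Apply Proposition~\ref{step} at $O_k$ to
\[
u(y)=u_k(\iota_ky),\qquad V(y)=V_k(\iota_ky),\qquad w(y)=w_k(\iota_ky).
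\]
By the strong Markov property and Lemma~\ref{l:loc}, $u_{k-1}$ differs from $u^\dagger$ by a negligible term. Thus $u_{k-1}\sim w_{k-1}e^{-V_{k-1}/\e^2}$ with $V_{k-1}=V^\dagger$ and $w_{k-1}=w^\dagger$. These are regular by Lemmas~\ref{l:cost} and~\ref{l:weight}. By Lemma~\ref{l:cost}(1), the exponent $R$ at this step is the number $R_k$ of \eqref{Rk}.

Put $w_\e=w_0$. We have proved \eqref{asym} with $V_0$ in place of $I$. The first relation in \eqref{two} follows, and the second comes from iterating Lemma~\ref{l:weight}(1). Part 2 is property (W3) of $w_0$.

Part 3 follows by iterating \eqref{krec}. The iteration starts at the first wrong turn, where $r=1$ and $1/(2\kappa)=s_{m,+}^2$. A connection $\gamma_k$ retains its term exactly when $\rho_{0k}$ is maximal. In that case its two halves contribute $s_{k,-}^2+s_{k,+}^2$ (only $s_{0,+}^2$ if $k=0$), and the factors $c^{-2r}$ multiply to $C_k^{-2}$.

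\subsection{Identification of the action}
It remains to show that $V_0=I$ near $0$. By \eqref{two} for $V_0$, we have $\e^2\log\Pp^x(A_n)\to-V_0(x)$ for each small fixed $x$. The Freidlin--Wentzell lower bound \cite[Chapter~5]{FW} states that, for every uniform neighborhood of a path $\varphi$ on $[0,T]$, the lower limit of $\e^2\log\Pp^x$ of that neighborhood is at least minus the action of $\varphi$. Hence $V_0\le I$.

Conversely, by its definition, $V_{k-1}(x)$ is approximated arbitrarily well by $S+V_k(\iota_ky)$ for extremals of finite duration. Concatenate $n$ such extremals, and continue the last one briefly along the flow. The $k$th piece stays in $D_k$ until it crosses $\Sigma_k$ transversally, so the resulting path is admissible in the definition of $I$. Therefore $I\le V_0$, and parts 1--3 are proved.

\subsection{The passage times}
Conditioned on $A_n$, the passage near $O_k$ from a given entrance point $x$ has the law $u(Y_2(\tau))\ONE_\Ec\,d\Pp/u^\dagger(x)$, up to a vanishing error. The normalized integrand of \eqref{window} is asymptotically the conditional density of $\tau+\e\Nc$, with $\Nc$ independent of $Y$.

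By \eqref{comp} and \eqref{dom}, outside an event of vanishing probability, the rescaled variable $z$ in \eqref{final} has density at most $C\ell_\e(x)^{-1}e^{-\Delta/(2\e^2)}$. Put $Z=L_1e^{-\lambda\tau}$. Then $Z/z\to1$ in probability, and \eqref{well} shows that $\log(Z/z_\e(x))$ is tight. Corollary~\ref{c:gauss} and \eqref{comp} also give
\[
Y_2(\tau)=(\bar c+o(1))Z^\rho+O(\e)\quad\text{in probability}.
\]

These statements are uniform as $(x,\e)\to0$. Moreover, $z_\e(\cdot)$ changes by a bounded factor when its argument is multiplied by a factor $\asymp1$ or shifted by $O(\e)$. By induction on $k$, the difference $\lambda_k\tau-\log z_k^{-1}$ is tight at the $k$th passage.

Finally, the duration of this passage on the original clock is $\int_0^\tau dt/\chi(Y(t))$. By \eqref{shadow} and $\chi(O)=1$, it equals $(1+O(\eta))\tau+O(1)$ on $\Gc_\eta$, where $\eta=(|x|+\e)^{1/2}$. The conditional probability of $\Gc_\eta$ tends to $1$. This proves part 4.\qed

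\end{document}
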